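\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\XX}{\mathcal X}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\oF}{\overline F}
\newcommand{\hA}{\widehat A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ee}{\mathbf e}
\newcommand{\Nm}{\mathrm N}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}_{\orb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inv}{inv}
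\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sel}{Sel}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title{The Batyrev--Manin conjecture for gerbes over toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Darda and Yasuda counted rational points of bounded anti-canonical height on split toric stacks. We prove the asymptotic formula of their Batyrev--Manin conjecture for all stacks over a number field which are geometrically gerbes, banded by a finite abelian group, over a toric stack. Every big raised line bundle and every adelic metric is allowed. The gerbe may have a transcendental Brauer class. In that case harmonic analysis on the stacky torus no longer suffices, and a Zariski dense thin set may have to be removed.
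\end{abstract}
\maketitle

\section{Introduction}

\subsection{Manin conjecture}
Let $X$ be a Fano variety over a number field $F$. Batyrev and Manin \cite{BM} predicted that, away from accumulating subsets, $X$ has asymptotically $CB^a(\log B)^{b-1}$ rational points of height at most $B$. The exponents are read off from the effective cone. Batyrev and Tschinkel \cite{BT1,BT2} proved this for toric varieties by applying the Poisson formula to the rational points of the torus.

\subsection{Manin conjecture for stacks}
Darda and Yasuda \cite{DY1} extended the prediction to stacks, and we use their terminology. Let $\XX\not\cong\operatorname{Spec}F$ be a smooth, proper, geometrically irreducible Deligne--Mumford stack over $F$ with projective coarse space. Rational points are counted up to isomorphism.

A \emph{raised line bundle} $(\LL,c)$ consists of a line bundle and a real function on the set $\pi_0^*(\mathcal J_0\XX)$ of twisted sectors. It defines a height $H$ once one chooses a continuous adelic metric and continuous local raising factors at finitely many places. It also has a class in the space $N^1_{\orb}(\XX)$, and we call it \emph{big} if this class is interior to the orbifold pseudo-effective cone $\Eff(\XX)$. Put $-K_{\orb}=[\omega_\XX^{-1},1-\age]$. Let $a(\LL,c)$ be the least $a$ with $a[\LL,c]+K_{\orb}\in\Eff(\XX)$, and let $b(\LL,c)$ be the codimension of the smallest face containing this point. The asymptotic formula conjectured in \cite[Section 9]{DY1}, where the data are normalized so that $a=1$, reads as follows.

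\begin{conj}\label{conj}
If $\XX(F)$ is Zariski dense and $(\LL,c)$ is big, there are a thin set $\mathcal Z\subset\XX(F)$ and a constant $C>0$ such that
\[
\#\{P\in\XX(F)-\mathcal Z\mid H(P)\le B\}\sim CB^{a(\LL,c)}(\log B)^{b(\LL,c)-1}.
\]
\end{conj}

The closest earlier results are the following.
\begin{itemize}
\item Darda and Yasuda \cite[Theorem 1.3.1]{DY2} prove the formula for split toric stacks, the class $-K_{\orb}$ and one particular metric. In \cite{DY3} they determine $\Eff$ for these stacks.
\item Bongiorno \cite{Bo} obtains the multi-height distribution on split toric stacks. Moerman \cite{Mo} counts $\mathcal M$-points on split toric varieties.
\item For $\XX=BG$ the conjecture is a form of Malle's conjecture. For results on particular nilpotent groups see \cite{AB,HZ,KP}.
\end{itemize}

\subsection{Gerbes over toric stacks}
Toric stacks are understood in the sense of \cite{BCS}. By \cite{FMN}, they are the \emph{essentially trivial} banded gerbes over toric orbifolds. We remove essential triviality, together with the restrictions on splitting, on the line bundle and on the metric.

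\begin{mydef}
We say that $\XX$ is a \emph{gerbe over a toric stack} if $\XX_{\oF}$ is a gerbe, banded by a finite abelian group, over a toric stack, and the preimage of the stacky torus is an open substack $\UU\subset\XX$ defined over $F$.
\end{mydef}

Examples are the quotients $[X/G]$, where $X$ is a smooth projective toric variety under any $F$-torus, and $G$ is a finite \'etale group scheme of nilpotency class at most two acting through the torus.

\begin{thm}\label{main}
Let $\XX$ be a gerbe over a toric stack with $\UU(F)\ne\emptyset$. Then Conjecture \ref{conj} holds for every big raised line bundle and every height attached to it. The thin set $\mathcal Z$ is explicit and does not depend on the height. If $\UU_{\oF}$ is a stacky torus, one may take $\mathcal Z=\XX(F)-\UU(F)$.
\end{thm}

For $-K_{\orb}$ one has $a=1$ and $b=\rho(\XX)+\#\pi_0^*(\mathcal J_0\XX)$, so the theorem contains \cite[Theorem 1.3.1]{DY2}. Two examples show what changes when the gerbe is not toric.

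\begin{ex}
Let the dihedral group $D_4$ of order $8$ act on $\PP^1\times\PP^1$ through $\mu_2^2$, with the elements of order four acting as $(-1,-1)$. A point $(\alpha,\beta)$ of the coarse torus lifts to $\XX=[(\PP^1\times\PP^1)/D_4]$ exactly when the conic $\alpha x^2+\beta y^2=z^2$ has a rational point. These points do not form a group. There are nine twisted sectors, and the anti-canonical count is $CB(\log B)^{10}$.
\end{ex}

\begin{ex}
Let $G=(\ZZ/2)^3\wr\ZZ/2$ act on $\PP^1$ through $\ZZ/2$ by $t\mapsto-t$, and let $\XX=[\PP^1/G]$. The subgroup $(\ZZ/2)^6$ contains $36$ conjugacy classes of $G$. Each of the other $8$ classes has two fixed points. So there are $51$ twisted sectors, and the anti-canonical count is $CB(\log B)^{51}$. On the \'etale double cover $\PP^1\times B(\ZZ/2)^6$ the exponent is $63$, and on each of its fibres over $\PP^1$ it is $62$. Hence removing a proper closed substack of $\XX$ is not enough. A related phenomenon in dimension zero appears in \cite{KP}.
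\end{ex}

We obtain neither an error term, which \cite{DY2} does in its setting, nor a Tamagawa interpretation of $C$. We also leave aside the refinement in \cite{DY1} concerning breaking thin sets, and we do not treat iterated gerbes of higher nilpotency class.

In Section \ref{tori} we write the number of points with given ramification as a sum of phases, and we prove a reciprocity law for the phases. They are arithmetic Chern--Simons invariants in the sense of Kim \cite{Ki}. For the use of duality in such counts compare \cite{AO}. Section \ref{heights} describes the heights, adapting \cite{DY2,DY3}. Section \ref{analysis} estimates the sums by the method of linked variables, due to Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. For character sums attached to families of conics over $\QQ$ see \cite{CKR,LRS}.

\section{Gerbes over stacky tori}\label{tori}

Let $\Gamma=\Gal(\oF/F)$, let $\mu$ be the group of all roots of unity, and put $\ee(x)=e^{2\pi ix}$. We fix an $F$-torus $T$, a finite $\Gamma$-group $G$ of nilpotency class at most two, and an equivariant homomorphism $\iota:G\to T(\oF)$. Put
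\[
A=[G,G],\qquad Q=G/A,\qquad\UU=[T/G],\qquad\TT=[T/Q].
\]
The commutator $[g,g']=gg'g^{-1}g'^{-1}$ induces a pairing $Q\times Q\to A$. We also fix:
\begin{itemize}
\item a multiple $n$ of the exponent of $G$;
\item a finite Galois extension $K/F$ which contains $\mu_n$ and splits $T$ and $G$;
\item a finite set $S$ of places containing the infinite ones, those dividing $n$ and those ramified in $K$.
\end{itemize}

Choose a decomposition group $\Gamma_v$ at each place. The letter $p$ denotes a place outside $S$, with norm $q_p$, inertia group $I_p$ and Frobenius element $\Fr_p$. By Chebotarev's theorem and a diagonal argument, we may assume that each element of each finite quotient of $\Gamma$ is the image of $\Fr_p$ for infinitely many $p$. Let $k_p:\Gamma_p\to\mu_n$ be the Kummer cocycle of a uniformizer.

Cochains are continuous, and abelian coefficients are written additively. A cochain on $\Gamma_p$ is \emph{unramified} if it is inflated from $\Gamma_p/I_p\cong\widehat\ZZ$. For finite unramified coefficients, unramified $1$-cocycles lift along surjections, and unramified $2$-cocycles are coboundaries of unramified cochains. We use both facts freely.

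\subsection{Points and types}
An $F$-point of $\UU$ is a pair $(y,t)$ with $y\in Z^1(\Gamma,G)$, $t\in T(\oF)$ and $\sigma(t)=\iota(y(\sigma))t$. An element $g\in G$ gives an isomorphism onto $(y^g,\iota(g)t)$, where $y^g(\sigma)=g^{-1}y(\sigma)\sigma(g)$. The same description holds over $F_v$ and for $\TT$. The set $\TT(F)$ is an abelian group, and $T(F_v)$ acts on $\UU(F_v)$.

\begin{mydef}
Let $Z$ be the centre of $G$. A point $(y,t)\in\UU(F)$ is \emph{generic} if $y(\Gamma_K)Z=G$.
\end{mydef}

As $G$ is nilpotent, this depends only on the image of the point in $\TT(F)$. If $G$ is abelian, all points are generic.

\begin{lem}\label{thin}
The non-generic points form a thin set. All generic points have the same automorphism group.
\end{lem}
\begin{proof}
The cover $[T/Z]_K\to\UU$ is connected and Galois with group $(G/Z)\rtimes\Gal(K/F)$. A point is generic exactly when the induced homomorphism from $\Gamma$ to this group is onto. Otherwise it lifts to the quotient of the cover by a proper subgroup. An automorphism of a generic point commutes with $y(\Gamma_K)$, so the automorphism group is $Z^\Gamma\cap\ker\iota$.
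\end{proof}

A \emph{type} is a pair $u=(\lambda,\gamma)\in X_*(T)\times\Hom(\mu_n,G)$ with $\iota\gamma=\lambda|_{\mu_n}$. We put $\bar u=\lambda/n\in N_\RR:=X_*(T)\otimes\RR$, and we write $\bar\gamma$ for $\gamma$ modulo $A$. The trivial type is denoted by $0$. Both $\Gamma$ and $G$ act on types, the latter by conjugation. The conjugates of $\gamma$ are the homomorphisms congruent to $\gamma$ modulo
\[
A_u:=[\gamma(\mu_n),G]\subset A.
\]

A point $(y,t)\in\UU(F_p)$ has a type: $\lambda$ is the valuation of $t^n\in T(F_p)$, and $y=\gamma k_p$ on $I_p$. Its conjugacy class $u_p$ is fixed by $\Gamma_p$. Points of $\TT$ have types $(\lambda,\bar\gamma)$ in the same way.

Define $\log_v:\UU(F_v)\to N_\RR$ by $\langle m,\log_v(y,t)\rangle=-\log|m(t)|_v$ for $m\in X^*(T)$. Put $F_S=\prod_{v\in S}F_v$. The map $\log_S=(\log_v)_{v\in S}$ on $\UU(F_S)$ is proper. If $\pr:N_\RR\to N_\RR^\Gamma$ is the averaging map, the product formula gives
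\begin{equation}\label{product}
\sum_{v\in S}\pr(\log_vP)+\sum_{p}\pr(\bar u_p)\log q_p=0\qquad(P\in\UU(F)).
\end{equation}

\subsection{Local situation}
Let $A^*=\Hom(A,\mu)$, and let $\mathfrak X$ be the finite group of cocycles in $Z^1(\Gamma,A^*)$ which are unramified outside $S$. Fix $\chi\in\mathfrak X$. It defines an extension $\hA=\mu\times A$ of $A$ by $\mu$, with action
\[
\sigma(\zeta,a)=(\sigma\zeta+\chi(\sigma)(\sigma a),\sigma a).
\]

\subsubsection{}
Let $\Delta$ be $\Gamma$ or $\Gamma_v$, and let $x\in Z^1(\Delta,Q)$. For a cochain $y:\Delta\to G$ lifting $x$, put $dy(\sigma,\tau)=y(\sigma)\,\sigma y(\tau)\,y(\sigma\tau)^{-1}$. This is a $2$-cocycle with values in $A$. If $y'$ lifts $x'$, then
\begin{equation}\label{dprod}
d(yy')=dy+dy'+x'\cup x,\qquad(x'\cup x)(\sigma,\tau)=[x'(\sigma),\sigma x(\tau)].
\end{equation}

\begin{mydef}
A \emph{frame} of $x$ is a pair $(y,\eta)$, where the cochain $y$ lifts $x$ and $\eta\in Z^2(\Delta,\hA)$ lifts $dy$. We identify $(y,\eta)$ with $(ay,\eta+d\hat a)$ for every cochain $\hat a:\Delta\to\hA$ with projection $a:\Delta\to A$.
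\end{mydef}

One has $H^3(\Delta,\mu)=0$, and $H^2(\Delta,\mu)$ is the Brauer group \cite[Chapters VII and VIII]{NSW}. So frames exist and form a torsor under the Brauer group. Conjugation $(y,\eta)\mapsto(y^g,\eta)$ is compatible with all the constructions below.

\begin{mydef}
A \emph{state} $s$ consists of the conjugacy class of a type $u=(\lambda_s,\gamma_s)$ and a homomorphism $\psi_s:A_s\to\hA$ lifting the inclusion of $A_s:=A_u$. Two states $s,s'$ are \emph{linked} if $\psi_s\ne\psi_{s'}$ on $[\gamma_s(\mu_n),\gamma_{s'}(\mu_n)]$. A set of states is \emph{unlinked} if it contains no linked pair.
\end{mydef}

The group $\Gamma$ acts on states, and this action is unramified outside $S$.

\begin{lem}\label{localframe}
Let $s$ be a state fixed by $\Gamma_p$, let $i\in\ZZ$, and let $x\in Z^1(\Gamma_p,Q)$ equal $i\bar\gamma_sk_p$ on $I_p$. There is a cochain $y$ lifting $x$ such that $dy$ has values in $A_s$ and $y\equiv(\gamma_sk_p)^i\bmod A_s$ on $I_p$. The frame
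\[
e_p(x;s,i)=(y,\psi_s\circ dy)
\]
and the class of $dy$ in $H^2(\Gamma_p,A_s)$ do not depend on $y$.
\end{lem}
\begin{proof}
Write $x=x^0+x^1$ with $x^1=i\bar\gamma_sk_p$. Then $x^0$ is unramified, so it lifts to an unramified cocycle $y^0$. Modulo $A_s$, the homomorphism $\gamma_s$ is central and equivariant. Thus $y=y^0(\gamma_sk_p)^i$ works.

Another choice has the form $ay$, where $a$ is an unramified cocycle modulo $A_s$. Lift the latter to an unramified cocycle $\hat a_0$ in $\hA[n]$. Then $a=a_0+b$ with $b$ valued in $A_s$, and $\hat a=\hat a_0+\psi_sb$ identifies the two frames. Moreover $d(ay)=dy+db$.
\end{proof}

For $i=0$ the frame is $(y^0,0)$, whatever $s$ is.

\subsubsection{}\label{kummer}
Let $\Omega$ be a finite $\Gamma$-stable set of states of non-zero type. Let $E$ be the corresponding \'etale $F$-algebra and $R=\Gm^\Omega$ the torus with $R(F)=E^\times$. We have equivariant maps
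\begin{align*}
\nu&:R\to T,&\nu(\zeta)&=\textstyle\prod_s\lambda_s(\zeta_s),\\
\bar\nu&:R[n]\to Q,&\bar\nu(k)&=\textstyle\sum_s\bar\gamma_s(k_s),\\
\{\ ,\ \}&:R[n]\times Q\to\hA,&\{k,g\}&=\textstyle\sum_s\psi_s[\gamma_s(k_s),g].
\end{align*}
Let $\kappa\in Z^1(\Delta,R[n])$, and use the last pairing to form $\kappa\cup x$. By \eqref{dprod}, frames $e=(y,\eta)$ of $x$ and $e'=(y',\eta')$ of $\bar\nu\kappa$ give a frame
\[
e*e'=(yy',\eta+\eta'+\kappa\cup x)
\]
of $x+\bar\nu\kappa$. This operation commutes with the Brauer group in each argument.

For any state $s$, define $\beta_s:R[n]\to\Hom(\mu_n,\mu_n)$ by
\[
\beta_s(k)(\zeta)=\sum_{s'\in\Omega}(\psi_{s'}-\psi_s)[\gamma_{s'}(k_{s'}),\gamma_s(\zeta)].
\]
It is non-zero exactly when $s$ is linked to a member of $\Omega$. We identify $\Hom(\mu_n,\mu_n)$ with $\frac1n\ZZ/\ZZ$, choosing the sign so that $\inv_p(\theta\cup k_p)=\theta(\Fr_p)$ for unramified characters $\theta$.

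\begin{lem}\label{localprod}
\begin{enumerate}
\item Suppose that $\kappa=dk$ on $\Gamma_v$, that $g\in G$ lifts $\bar\nu(k)$, and that $y$ is a cocycle lifting $x$. Then $(y,0)*(1^g,0)=(y^g,0)$.
\item Let $x,s,i$ be as in Lemma \ref{localframe}. Suppose that $\kappa=\kappa^0+\kappa^1$, where $\kappa^0$ is unramified and $\kappa^1$ is $jk_p$ placed in the coordinate $s$, with $j=0$ if $s\notin\Omega$. Put $x'=\bar\nu\kappa$. Then
\[
\inv_p\big(e_p(x;s,i)*e_p(x';s,j)-e_p(x+x';s,i+j)\big)=i\beta_s(\kappa^0(\Fr_p)).
\]
\item Suppose that $\Gamma_p\subset\Gamma_K$ fixes two states $s,s'$ of the same class, and that $x=\bar\gamma_sk_p$ on $I_p$. Define the character $\delta_{s,s'}$ of $Q$ by $\delta_{s,s'}(g)=(\psi_{s'}-\psi_s)[\gamma_s(\cdot),g]$. Then
\[
\inv_p\big(e_p(x;s',1)-e_p(x;s,1)\big)=\pm\delta_{s,s'}(x(\Fr_p)).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\kappa\cup x=d(k\cup x)$. The cochain $\hat a=-k\cup x$ projects to $a=[g^{-1},y]$, and $a\,y\,1^g=y^g$.

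(2) Choose $y,y'$ for $x,x'$ as in Lemma \ref{localframe}. Choose an unramified cochain $\hat b$ with $d\hat b=-\kappa^0\cup x^0$. It vanishes on $I_p$. Put $y''=byy'$. By \eqref{dprod},
\[
dy''=dy+dy'+\bar\nu\kappa^1\cup x+\bar\nu\kappa^0\cup x^1.
\]
This has values in $A_s$, so $y''$ computes $e_p(x+x';s,i+j)$. The product of the two frames is
\[
(y'',\ \psi_sdy+\psi_sdy'+\kappa^1\cup x+\kappa^0\cup x^1).
\]
Since $\kappa^1\cup x=\psi_s(\bar\nu\kappa^1\cup x)$, the difference is
\[
\kappa^0\cup x^1-\psi_s(\bar\nu\kappa^0\cup x^1)=i\,\beta_s\kappa^0\cup k_p.
\]

(3) Here $\gamma_sk_p$ is a cocycle, so $y=y^0\cdot\gamma_sk_p$ has $dy=x^1\cup x^0$. The difference of the frames is therefore $k_p\cup\delta_{s,s'}x^0$. Finally $\delta_{s,s'}x^1=0$.
\end{proof}

\subsection{Global situation}
A \emph{divisor} is a family $\fd=(s_p)_{p\notin S}$ of $\Gamma_p$-fixed states, almost all of type $0$. Its support is the set of $p$ with non-zero type, and $\Nm\fd$ is the product of the $q_p$ over the support. Divisors with disjoint supports are called disjoint and can be multiplied.

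A \emph{marked point} $M$ with divisor $\fd$ consists of:
\begin{itemize}
\item a point $\xi=(x,t)\in\TT(F)$, with a chosen representative, whose types are induced by $\fd$;
\item for each $v\in S$, a cocycle $y_v\in Z^1(\Gamma_v,G)$ lifting $x$, up to conjugation by $A$.
\end{itemize}
It defines a point $M_S=(y_v,t)_v\in\UU(F_S)$. Put $e_v=(y_v,0)$ for $v\in S$, and $e_p=e_p(x;s_p,1)$. The \emph{phase} of $M$ is
\[
\Theta(M)=\sum_v\inv_v(e-e_v)\in\QQ/\ZZ,
\]
where $e$ is a global frame of $x$. Almost all terms come from unramified cocycles and vanish. By Brauer reciprocity the sum does not depend on $e$.

In the coordinates $\hA=\mu\times A$, all the defining equations are linear in $\chi$ and in the $\mu$-components. Hence $\Theta$ is \emph{additive} in $\chi$ and the $\mu$-components of the $\psi_{s_p}$, taken together.

\begin{prop}\label{count}
Fix $\xi=(x,t)$, local lifts $y_v$ for $v\in S$, and $\Gamma_p$-fixed classes $u_p$ over the types of $\xi$, almost all zero. Up to conjugation by $A$, the number of cocycles lifting $x$ with these local data is
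\[
c_0\sum_{\chi\in\mathfrak X}\ \sum_{\fd\text{ over }(u_p)}\ee\big(\Theta(\xi,(y_v),\fd)\big),
\]
where $c_0>0$ depends only on $A$ and $S$.
\end{prop}
\begin{proof}
Write $A_p=A_{u_p}$. A local lift of class $u_p$ exists if and only if the class of $dy$ in Lemma \ref{localframe} vanishes. The equivariant sections $\psi:A_p\to\hA$, if there are any, form a torsor under $H^0(\Gamma_p,A_p^*)$. This group is dual to $H^2(\Gamma_p,A_p)$. So both sides vanish if some local lift is missing.

Otherwise choose local lifts $y_p$. Then $e_p=(y_p,0)$ for every $\psi$. The permitted lifts at $v$ form a coset of a subgroup $L_v\subset H^1(F_v,A)$, where
\[
L_v=0\quad(v\in S),\qquad L_p=H^1_{\mathrm{ur}}(F_p,A)+\operatorname{im}H^1(F_p,A_p).
\]
Let $\Sel$ and $\Sel^*$ be the associated Selmer and dual Selmer groups. Equivariant sections exist at all $p$ exactly when $[\chi]\in\Sel^*$. Their number at $p$ is
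\[
\#H^0(\Gamma_p,A_p^*)=\#\Hom_{\Gamma_p}(\mu_n,A_p)=[L_p:H^1_{\mathrm{ur}}],
\]
because dual finite modules of a procyclic group have equally many invariants. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW},
\[
\frac{\#\Sel}{\#\Sel^*}=\frac{\#A^\Gamma}{\#(A^*)^\Gamma}\prod_v\frac{\#L_v}{\#A^{\Gamma_v}},
\]
shows that the double sum is a constant times $\#\Sel$ times the mean of the character $\ee(\Theta)$ of $\Sel^*$. The number of lifts is $0$ or $\#\Sel$. It remains to show that a lift exists exactly when this character is trivial.

We use Poitou--Tate duality \cite[Chapter I, \S4]{Mi}. Write $e=(y,(\epsilon,dy))$ and $y_v=a_vy$. Then
\[
\Theta=\sum_v\inv_v(\epsilon+\chi\cup a_v).
\]
For locally trivial $\chi$ this is, up to sign, the perfect pairing between the locally trivial classes of $H^1(F,A^*)$ and $H^2(F,A)$, evaluated at $\chi$ and $dy$. So the character is non-trivial if $x$ has no global lift at all. If $x$ has one, take it for $y$ and take $\epsilon=0$. The claim then follows from the exact sequence
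\[
H^1(F,A)\to\bigoplus_vH^1(F_v,A)/L_v\to\Hom(\Sel^*,\QQ/\ZZ).\qedhere
\]
\end{proof}

\subsection{Reciprocity}
Let $\Omega,E,R$ be as in \ref{kummer}. The $\Gamma_p$-fixed members of $\Omega$ correspond to the primes of $E$ of degree one over $p$. A divisor with states in $\Omega$ is thus a product of such primes over distinct $p$. We regard it as an ideal of the $S$-integers of $E$.

For any divisor $\ff=(s_p)$, and $z$ a unit above its support, put
\[
\beta_\ff(z)=\sum_{p\mid\ff}\beta_{s_p}\big(\Fr_p(z^{1/n})/z^{1/n}\big).
\]
By Lang's theorem, the Kummer map $R(\mathcal O_p)\to R[n]/(\Fr_p-1)R[n]$ is onto. So the $p$-th term is a character of $(\mathcal O_E/p)^\times$, and it is non-trivial exactly when $s_p$ is linked to a member of $\Omega$.

\begin{prop}\label{recip}
Let $\ff,\fa,\fa'$ be pairwise disjoint divisors, the last two with states in $\Omega$. Suppose that $\fa'=z\fa$ with $z\in E^\times$, and that $z=\zeta^n$ with $\zeta\in R(F_S)$. There is a bijection $M\mapsto M'$ from the marked points with divisor $\ff\fa$ to those with divisor $\ff\fa'$. It preserves $x$ modulo $\bar\nu(R[n])$ and satisfies
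\[
M'_S=\nu(\zeta)M_S,\qquad\Theta(M')=\Theta(M)+\beta_\ff(z)+\vartheta(z,\zeta).
\]
Here $\vartheta(z,\zeta)$ depends neither on $M$ nor on $\ff$. It vanishes if $\Omega$ is unlinked.
\end{prop}
\begin{proof}
Choose $z^{1/n}\in R(\oF)$, with Kummer cocycle $\kappa$. For $v\in S$ write $z^{1/n}=k_v\zeta_v$, and lift $\bar\nu(k_v)$ to $g_v\in G$. Define $M'$ by
\[
\xi'=(x+\bar\nu\kappa,\ t\,\nu(z^{1/n})),\qquad y'_v=y_v^{g_v}.
\]
This is a bijection, and $M'_S=\nu(\zeta)M_S$.

Let $e'$ be a global frame of $\bar\nu\kappa$. Put $e'_v=(1^{g_v},0)$ for $v\in S$. Put $e'_p=e_p(\bar\nu\kappa;s_p,j_p)$, where $s_p$ is the state of $\ff\fa\fa'$, and $j_p$ is $1$ on $\fa'$, is $-1$ on $\fa$ and is $0$ elsewhere. Compute $\Theta(M')$ with the frame $e*e'$. Lemma \ref{localprod}(1) and (2) give the formula, with
\[
\vartheta=\sum_v\inv_v(e'-e'_v)+\sum_{p\mid\fa}\beta_{s_p}(\kappa^0(\Fr_p)).
\]

Now let $\Omega$ be unlinked. The second sum vanishes. We construct a global frame $e'$ whose localizations are the $e'_v$. Fix representatives $\gamma_s$ for $s\in\Omega$. Let $\widehat G$ be generated by the central subgroup $\hA[n]$ and homomorphisms $\hat\gamma_s:\mu_n\to\widehat G$, subject to
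\[
[\hat\gamma_s(a),\hat\gamma_{s'}(a')]=\psi_s[\gamma_s(a),\gamma_{s'}(a')].
\]
Because $\Omega$ is unlinked, the right side defines an alternating form on $R[n]$. Hence $\widehat G$ is a central extension of $R[n]$ by $\hA[n]$. It maps to $G$ by $\hat\gamma_s\mapsto\gamma_s$.

For $\sigma\in\Gamma$ write $\sigma(\gamma_s(a))=\gamma_{\sigma s}(\sigma a)b$ with $b\in A_{\sigma s}$, and set
\[
\sigma(\hat\gamma_s(a))=\hat\gamma_{\sigma s}(\sigma a)\psi_{\sigma s}(b).
\]
Since $\sigma\psi_s=\psi_{\sigma s}\sigma$, this respects the relations and defines an action of $\Gamma$. The action is unramified outside $S$, and the maps to $G$ and $R[n]$ are equivariant.

Lift $\kappa$ to a cochain $\hat\kappa$ in $\widehat G$, with image $y'$ in $G$, and put $e'=(y',d\hat\kappa)$. This frame does not depend on the lift, globally or locally. At $v\in S$ we may take $\hat\kappa$ to be a coboundary, which gives $e'_v$. At $p$, with $s=s_p$, take an unramified cocycle lifting $\kappa^0$ and multiply it by $(\hat\gamma_sk_p)^{j_p}$, a factor which is absent if $j_p=0$. Modulo $\psi_s(A_s)$, the map $\hat\gamma_s$ is central and $\Gamma_p$-equivariant. So $d\hat\kappa=\psi_sdy'$, which gives $e'_p$.
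\end{proof}

\section{Heights}\label{heights}

Let $\XX$ be as in Theorem \ref{main}. Let $d$ be its dimension and $\Sigma$ the fan of its coarse space over $\oF$.

\subsection{Twisted sectors via fans}
\begin{lem}
For each maximal cone $\sigma$, the corresponding open substack of $\XX_{\oF}$ is $[\mathbb A^d/G_\sigma]$, where $G_\sigma$ has class at most two and acts diagonally. Over $F$, the stack $\UU$ has the form $[T/G]$ of Section \ref{tori}.
\end{lem}
\begin{proof}
The chart of the toric base is a diagonal quotient of $\mathbb A^d$ by a finite abelian group. The gerbe becomes trivial on $\mathbb A^d$, and a section makes $\mathbb A^d$ the universal cover of the chart of $\XX_{\oF}$. Its group $G_\sigma$ is the stabilizer of the origin. As the gerbe is banded, $G_\sigma$ is a central extension of an abelian group.

Thus $\Pi=\pi_1(\UU_{\oF})$ is a fibre product of $G_\sigma$ and the fundamental group of the coarse torus. It is topologically finitely generated, of class at most two. The intersection $\Pi'$ of its open subgroups of index at most $\#G_\sigma$ is open and characteristic. Using a rational base point, the corresponding pointed cover $T$ descends to $F$, as a torsor under $G=\Pi/\Pi'$. Geometrically $T$ is a connected \'etale cover of $\Gm^d$. So it is an $F$-torus with the base point as origin. The group $G$ acts over the coarse torus, hence by translations.
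\end{proof}

By the fibre product description, a type is the same as a homomorphism $\widehat\ZZ(1)\to\Pi$ lying over a cocharacter of the coarse torus. Types can therefore be read in any chart. Those with $\bar u\in\sigma$ are the pairs $((a_\rho)_{\rho\in\sigma(1)},\gamma)$, where $a_\rho\in\QQ_{\ge0}$ and $\gamma:\widehat\ZZ(1)\to G_\sigma$ acts with weights $a_\rho$ modulo $\ZZ$. We put $a_\rho=0$ for the other rays.

Let $b_\rho$ be the type with $a_\rho=1$, the other coordinates zero, and $\gamma=1$. The \emph{box} is the set of types with all $a_\rho<1$. Let $\{u\}$ be the box element obtained from $u$ by taking fractional parts.

\begin{lem}\label{sectors}
The sectors of $\XX$ correspond to the $\Gamma$-orbits of conjugacy classes in the box, and the age is $\sum a_\rho$. Consider a point of $\UU$ of type $u$, over $\oF((z))$ or over $F_p$ with $p$ outside a finite set. Its residue is the sector of $\{u\}$, and it meets the boundary divisor $D_\rho$ with multiplicity $a_\rho(u)$.
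\end{lem}
\begin{proof}
Choose $\sigma\ni\bar u$. The point extends to a $\gamma$-equivariant ramified arc in $\mathbb A^d$ whose coordinates have valuations $a_\rho$. The sectors of the chart are the $[(\mathbb A^d)^\gamma/C(\gamma)]$, indexed by the conjugacy classes of $\gamma$, and hence by the classes of box elements over $\sigma$. This gives the residue, the multiplicities and the age. For $p$-adic points one spreads out the finitely many charts.

The generic point of the sector of a box element $u$ lies over the torus orbit of the smallest cone containing $\bar u$. So two box elements with the same geometric sector lie in a common chart. Sectors are irreducible, so the two elements are conjugate. The resulting bijection is given by the residue map and is therefore $\Gamma$-equivariant.
\end{proof}

\subsection{Cones}
Let $\mathcal B$ be the set of $\Gamma$-orbits of the $b_\rho$ and of the non-zero box classes. For an orbit $j$ of classes of types, put $w_j=\pr(\bar u)$ with $u$ in $j$. A $\Gamma$-invariant real divisor $\sum s_\rho D_\rho$ and a raising function $c$ define a function on types,
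\begin{equation}\label{hdef}
h(u)=\sum_\rho s_\rho a_\rho(u)+c(\{u\})=h(\{u\})+\sum_\rho\lfloor a_\rho(u)\rfloor h(b_\rho).
\end{equation}
Its values on $\mathcal B$ are coordinates on the space of such pairs. Thus
\[
N^1_{\orb}(\XX)=\RR^{\mathcal B}/X^*(T)_\RR^\Gamma,
\]
where $m$ is embedded as $(\langle m,w_j\rangle)_j$. The class $-K_{\orb}$ is represented by $(1,\dots,1)$.

\begin{prop}
The cone $\Eff(\XX)$ is the image of $\RR_{\ge0}^{\mathcal B}$.
\end{prop}
\begin{proof}
By definition, $\Eff(\XX)$ is dual to the classes of covering families of stacky curves on $\XX_{\oF}$. By Lemma \ref{sectors}, a curve meeting $\UU$ has intersection number $\sum h(u_z)$, summed over its points $z$. This is non-negative if $h\ge0$ on $\mathcal B$.

Conversely, the dual of the image is generated by the integer vectors $(c_j)\ge0$ with $\sum c_jw_j=0$. Given one, choose a representative of each conjugacy class in each $j$. Repeat it $Nc_j/\#j$ times, with $N$ chosen so that all these numbers are multiples of $n$. We get a list $(\lambda_i,\gamma_i)$ with $\sum\lambda_i=0$ and $\prod\gamma_i=1$.

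By Riemann's existence theorem there is a $G$-torsor $y$ over $\oF(z)$ with inertia $\gamma_i$ at distinct points $z_i\in\oF$, and unramified elsewhere. The Kummer cocycle of $t=\prod\lambda_i((z-z_i)^{1/n})$ has the same inertia as $\iota y$ everywhere, so the two are equal. The $T$-translates of $(y,t)$ give a covering family with intersection number $N\sum c_jh(j)$.
\end{proof}

\subsection{Global height}
We isolate the properties of heights which are used in the count.

\begin{mydef}
A function $H(P)=H_S(P)\prod_{p\notin S}q_p^{h(u_p)}$ on $\UU(F)$ is an \emph{admissible height} if the following hold.
\begin{enumerate}
\item The function $h$ is invariant under $G$ and $\Gamma$, $h(0)=0$, and $h(u)\ge1$ for $u\ne0$.
\item The function $H_S$ is positive and continuous on $\UU(F_S)$. There is a positively homogeneous Lipschitz function $\phi$ on $N_\RR$, positive away from $0$, with
\[
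h(u)=\phi(\bar u)+O(1),\qquad\log H_S=\sum_{v\in S}\phi\circ\log_v+O(1).
\]
\item Call $u$ \emph{minimal} if $h(u)=1$, and let $J$ be the finite set of $\Gamma$-orbits of minimal classes. Then $J\neq\emptyset$, and $\sum_{j\in J}c_jw_j=0$ for some $c_j>0$.
\end{enumerate}
We let $N'$ be the span of the $w_j$ for $j\in J$, and put $b=\#J-\dim N'$.
\end{mydef}

\begin{prop}\label{admissible}
Let $(\LL,c)$ be big, let $H$ be a height attached to it, and put $a=a(\LL,c)$. Then $a>0$. For $S$ large, $H^a$ is admissible and $b=b(\LL,c)$.
\end{prop}
\begin{proof}
Since $\Sigma$ is complete, the $w_j$ with $j\in\mathcal B$ satisfy a relation with positive coefficients. It defines a linear form which is positive on big classes and negative on $K_{\orb}$. So $a>0$.

Represent $a[\LL,c]$ by a function $h$ with $h\ge1$ on $\mathcal B$, such that $J=\{j\in\mathcal B\mid h(j)=1\}$ is as small as possible. By \eqref{hdef}, condition (1) holds and $J$ is the set of all minimal orbits. It is non-empty, because $a[\LL,c]+K_{\orb}$ is a boundary point of the cone. By the choice of $h$, a linear form which is non-negative on the $w_j$ with $j\in J$ vanishes on all of them. Stiemke's lemma then gives (3). The smallest face containing $a[\LL,c]+K_{\orb}$ is the image of $\RR_{\ge0}^{\mathcal B-J}$, which has codimension $b$.

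Let $\phi$ be linear on the cones of $\Sigma$, with $\phi(\bar b_\rho)=h(b_\rho)$. Then $\phi\circ\log_v$ is the standard local height of $\sum h(b_\rho)D_\rho$. The given metric and raising factors change it by a bounded continuous function. At almost all $p$, Lemma \ref{sectors} gives the local factor $q_p^{h(u_p)}$. This proves (2).
\end{proof}

\section{Analysis of the counting function}\label{analysis}

We return to the setting of Section \ref{tori} and fix an admissible height. The parameter $L$, which stands for $\log B$, tends to infinity. A quantity is \emph{negligible} if it is $O_k(L^{-k})$ for every $k$. We write $\omega(\cdot)$ for the number of primes in a support. For Hecke $L$-functions we use the convexity bound and the bound $L(1,\theta)\ll\operatorname{cond}(\theta)^\varepsilon$, where $\theta\neq1$ is trivial on the positive reals \cite[Chapter 5]{IK}.

\subsection{Character sums}
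The \emph{defect} $m$ of $P\in\UU(F)$ is the family of those $u_p$ with $h(u_p)>1$. Put $H(m)=\prod q_p^{h(u_p)}$, the product being over these $p$. For $j\in J$ put $\ell_j(P)=\sum_{u_p\in j}\log q_p$. For $\ell\in\RR^J$ write $|\ell|=\sum\ell_j$ and $w(\ell)=\sum\ell_jw_j$. Then
\[
H(P)=H_S(P)H(m)e^{|\ell(P)|}.
\]

A \emph{test function} $f$ on $\UU(F_S)$ has compact support, is invariant under an open subgroup of $T(F_v)$ at finite places, and is smooth at infinite places. A family of test functions is \emph{bounded} if the open subgroups, the bounds for each derivative and the diameter of $\log_S(\operatorname{supp}f)$ are uniform. The translates of a test function form a bounded family. All estimates below are uniform in bounded families.

For $g\in C_c^\infty(\RR^J)$ and a divisor $\fd$, define
\begin{align*}
\mathsf N(m,f,g)&=\sum_{P\text{ generic, of defect }m}f(P)\,g(\ell(P))\,e^{-|\ell(P)|},\\
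W_f(\fd)&=\sum_{M\text{ generic, with divisor }\fd}f(M_S)\,\ee(\Theta(M)).
\end{align*}
Two points of $\TT(F)$ with the same types differ by a point $(x,t)$ with $x$ unramified outside $S$ and $t^n$ an $S$-unit. So $W_f(\fd)$ has $O(1)$ non-zero terms, uniformly in $\fd$.

For generic $\xi$, the group $\Aut(\xi)$ acts on the lifts counted in Proposition \ref{count}. The orbits are the points above $\xi$, and by Lemma \ref{thin} they have constant size. Hence, for a constant $c_1>0$,
\begin{equation}\label{expand}
\mathsf N(m,f,g)=c_1\sum_{\chi\in\mathfrak X}\sum_{\fm}\sum_{\fa}\frac{W_f(\fm\fa)\,g(\ell(\fa))}{\Nm\fa}.
\end{equation}
Here $\fm$ runs over the at most $(\#A)^{\omega(m)}\ll H(m)^\varepsilon$ divisors over $m$. The divisor $\fa$ has minimal states and is disjoint from $\fm$. We write $\fa=\prod_o\fa_o$, where $o$ runs over the $\Gamma$-orbits of minimal states. Each $\fa_o$ is an ideal in a fixed number field, and each $o$ lies over some $j\in J$.

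Let $\Omega$ be a $\Gamma$-stable set of minimal states, and put $V=\bar\nu(R[n])\subset Q$. Call a divisor $\fa$ with states in $\Omega$ \emph{full} if $\ell_j(\fa)>0$ for every $j$ below $\Omega$. For a marked point whose divisor contains a full $\fa$, one has $V\subset x(\Gamma_K)$. Genericity then depends only on $x$ modulo $V$. So if $\fa$ and $\fa'$ in Proposition \ref{recip} are full, then
\begin{equation}\label{switch}
W_f(\ff\fa')=\ee\big(\beta_\ff(z)+\vartheta(z,\zeta)\big)W_{f^\zeta}(\ff\fa),\qquad f^\zeta(P)=f(\nu(\zeta)P).
\end{equation}

\subsection{Linked variables}
We need a standard form of the large sieve.

\begin{lem}\label{sieve}
Consider $O(Y)$ unitary Hecke characters $\theta_i$ of a fixed number field, possibly imprimitive, with moduli of norm $Y^{O(1)}$. Suppose that all $\theta_i\bar\theta_{i'}$ have finite order, and that for each $i$ only $O(Y^{1/2})$ of them are principal. There is $\delta>0$ such that, for $X\ge Y\ge2$ and $|\alpha|\le1$,
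\[
\sum_i\Big|\sum_{\Nm\fa\le X}\alpha(\fa)\theta_i(\fa)\Big|\ll XY^{1-\delta}(\log X)^{O(1)}.
\]
\end{lem}
\begin{proof}
The sum $\sum_{\fa}\theta_i\bar\theta_{i'}(\fa)\exp(-\Nm\fa/X^k)$ is always $O(X^k)$. For a non-principal character it is $O(X^{k/2}Y^C)$ by Mellin inversion and convexity, with $C$ independent of $k$. Fix an integer $k\ge2C+2$. The matrix of these sums then has row sums $O(X^kY^{1/2})$. By duality,
\[
\sum_i\Big|\sum_{\Nm\fa\le X^k}\alpha'(\fa)\theta_i(\fa)\Big|^2\ll X^kY^{1/2}\sum|\alpha'(\fa)|^2.
\]
Apply this to the $k$-th power of the inner sum in the statement, whose coefficients are bounded by the $k$-fold divisor function. H\"older's inequality gives the claim with $\delta=1/(4k)$.
\end{proof}

Two orbits, possibly equal, are \emph{linked} if a state of one is linked to a state of the other. Put $L_1=(\log L)^2$.

\begin{lem}\label{bilinear}
Let $o,o'$ be linked orbits and let $e^{L_1-1}\le Y\le X\le e^{3L}$. Let $\alpha$ be bounded, and let $G_\fb$ be uniformly bounded and uniformly Lipschitz functions on $\RR$. Then
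\[
\sum_{X\le\Nm\fa<2X}\ \sum_{Y\le\Nm\fb<2Y}\frac{\alpha(\fa)G_\fb(\log\Nm\fa)W_f(\ff\fa\fb)}{\Nm\fa\,\Nm\fb}
\]
is negligible, uniformly in $\ff$. Here $\fa$ has states in $o$, $\fb$ has states in $o'$, and $\ff,\fa,\fb$ are pairwise disjoint.
\end{lem}
\begin{proof}
Take $\Omega=o$. Choose a modulus $\fs$ of $E$ supported above $S$ with the following property: every $z\equiv1\bmod\fs$ has an $n$-th root $\zeta\in R(F_S)$ whose finite components act trivially on $f$. Restrict $\fa$ to one ray class modulo $\fs$. In this class choose a prime $\fa_0$ of degree one, so large that it is disjoint from $\ff$ and from all $\fa$ and $\fb$. Write $\fa=z\fa_0$ with $z\equiv1\bmod\fs$.

By the unit theorem, we can choose $z$ and $\zeta$ with $\zeta_\infty$ in a translate of a fixed compact set. Cut this set into $L^{O(k)}$ cells of diameter $L^{-k}$. On each cell, \eqref{switch} gives
\[
\alpha(\fa)G_\fb(\log\Nm\fa)W_f(\ff\fa\fb)=\alpha_1(\fa)\alpha_2(\fb)\,\ee(\beta_\fb(z))+O(L^{-k}),
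\]
with $\alpha_1$ and $\alpha_2$ bounded.

The characters $\beta_\fb$ have order dividing $n$. So they have only $O(1)$ distinct restrictions to the units congruent to $1$ modulo $\fs$. Fix the restriction, and extend its inverse to a unitary character of $E_\infty^\times$. After multiplication by this character, $\ee(\beta_\fb(z))$ becomes $\theta_\fb(\fa/\fa_0)$ for a Hecke character $\theta_\fb$ modulo $\fs\prod_{p\mid\fb}p$. This character vanishes when $\fa$ and $\fb$ are not disjoint. Since $o$ and $o'$ are linked, it is ramified above every $p\mid\fb$. Thus its primitive character determines $\fb$ up to $O(Y^\varepsilon)$ choices.

Lemma \ref{sieve} now bounds the sum by $O(L^{O(k)}Y^{-\delta}+L^{-k})$, and $k$ is arbitrary.
\end{proof}

\subsection{Unlinked variables}
In this subsection $\Omega$ is a $\Gamma$-stable unlinked set of minimal states. We let $\theta=(\theta_o)_{o\subset\Omega}$ run over the id\`ele class characters of $E$ which are trivial on the diagonal $\RR_{>0}$ of each factor. Let $\|\theta\|$ be the size of the archimedean parameters of $\theta$.

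\begin{lem}\label{linear}
Let $\ff$ be a divisor. Let $\fq$ be the product of those $p\mid\ff$ whose state is linked to a member of $\Omega$. For all full $\fa$ disjoint from $\ff$,
\[
W_f(\ff\fa)=\sum_\theta\theta(\fa)\,\Phi_\theta\big(w(\ell(\fa))\big).
\]
The $\Phi_\theta$ are smooth and supported in a common compact set. Each of their derivatives is $O_k((1+\|\theta\|)^{-k})$, uniformly in $\ff$. If $\Phi_\theta\ne0$, then:
\begin{enumerate}
\item $\theta$ has bounded conductor above $S$ and equals $\ee(-\beta_\ff)$ on the local units outside $S$; in particular it is ramified above every prime of $\fq$;
\item for each $j\in J$, at most one orbit $o$ over $j$ has $\theta_o=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $\ff$, the homomorphism $\bar x:\Gamma_K\to Q/V$ induced by $x$ has only $O(1)$ possible values. It is preserved in Proposition \ref{recip}. So we may restrict $W_f$ to one generic value $\bar x$.

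Every ray class contains infinitely many primes of degree one. Hence every id\`ele class of $E$ can be written as $[\fa]\zeta^{-n}\upsilon^{-1}$, with $\zeta\in R(F_S)$ and $\upsilon\in\prod_{p\notin S}R(\mathcal O_p)$. Here $\fa$ is full and avoids any given finite set of places, and $[\fa]$ is a product of uniformizers. Put
\begin{equation}\label{Phi}
\Phi([\fa]\zeta^{-n}\upsilon^{-1})=\ee(\beta_\ff(\upsilon))\,W_{f^\zeta}(\ff\fa).
\end{equation}
Two expressions for one class differ by some $z\in E^\times$ with $\fa'=z\fa$, with $z=(\zeta/\zeta')^n$ above $S$, and with $z=\upsilon/\upsilon'$ above $\ff$. If $\fa$ and $\fa'$ are disjoint, the two values agree by \eqref{switch}, since $\vartheta=0$. In general we compare both with a third expression. So $\Phi$ is a well-defined smooth function with uniformly bounded derivatives.

The id\`ele class group is the product of its compact norm-one subgroup and one real line for each $o$. We use the coordinate $\ell_o=-\log|\cdot|$, which equals $\log\Nm\fa_o$ at $[\fa]$. Moving along these lines translates $f$ at the infinite places by an element depending only on $w(\ell)$. So $\Phi$ depends on the real coordinates only through $w(\ell)$. By \eqref{product}, it has compact support in this variable. Fourier expansion on the compact group gives the formula, the bounds and (1).

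For (2), fix a minimal class. Let $\Omega_1$ be the set of states in $\Omega$ of this class whose orbit has $\theta_o=1$, and let $s\in\Omega_1$. The group $\Gamma_K$ acts on the states of this class by translations of $\psi$. So they all have the same stabilizer $\Gamma_1\subset\Gamma_K$, and $\Gamma_K/\Gamma_1$ is abelian.

Let $s'\in\Omega_1$. The character $\delta_{s,s'}$ kills the image of $Z$. It also kills $V$, because $\Omega$ is unlinked. Take $p\nmid\ff$ with $\Gamma_p\subset\Gamma_1$, and let $\fp,\fp'$ be the primes of $E$ given by $s,s'$. By Lemma \ref{localprod}(3), for every id\`ele class $\alpha$,
\[
\Phi(\alpha[\fp'])=\ee\big(\pm\delta_{s,s'}\bar x(\Fr_p)\big)\Phi(\alpha[\fp]).
\]
Compare the $\theta$-coefficients. Since $\theta(\fp)=\theta(\fp')=1$ and $\ell(\fp)=\ell(\fp')$, we get $\delta_{s,s'}\bar x(\Fr_p)=0$. Therefore $\delta_{s,s'}\bar x$ is a character of $\Gamma_K/\Gamma_1$. By genericity it determines $\delta_{s,s'}$, and hence $s'$. Thus
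\[
\#\Omega_1\le[\Gamma_K:\Gamma_1]=\#(\Gamma_Ks).
\]
As $\Gamma_Ks\subset\Omega_1$, the set $\Omega_1$ lies in a single orbit.
\end{proof}

To sum the terms of this expansion we use the Dirichlet series
\begin{equation}\label{euler}
\sum_{\fa\text{ disjoint from }\ff}\theta(\fa)\prod_o\Nm\fa_o^{-\tau_o}=U(\tau)\prod_{o\subset\Omega}L(\tau_o,\theta_o).
\end{equation}
For $p\notin S$ and $p\nmid\ff$, the Euler factor on the left is $1+\sum_\fp\theta(\fp)q_p^{-\tau_{o(\fp)}}$, summed over the primes of degree one above $p$. So $U$ is holomorphic and $O(C^{\omega(\ff)})$ for $\Re\tau_o\ge3/4$.

\subsection{Counting in a box}
\begin{prop}\label{box}
For each $m$ and $f$ there is a continuous compactly supported function $\Psi_{m,f}\ll H(m)^\varepsilon$ on $N'$ with the following properties. Let $H(m)\le L^{C_0}$ with $C_0$ fixed. Let $g$ have bounded derivatives and be supported within bounded distance of $r\in[0,2L]^J$.
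\begin{enumerate}
\item One has $\mathsf N(m,f,g)\ll H(m)^\varepsilon(\log L)^{O(1)}$.
\item If all $r_j\ge L^{1/2}$, then
\[
\mathsf N(m,f,g)=\int_{\RR^J}\Psi_{m,f}(w(\ell))g(\ell)\,d\ell+O(H(m)^\varepsilon L^{-1/3}).
\]
\item Suppose that the groups $\gamma(\mu_n)$ of the minimal types generate $G$. If $m$ is empty, $f\ge0$ and $f(1,1)>0$, then $\int\Psi_{m,f}>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\chi$ and $\fm$ in \eqref{expand}. Let $\sum_{k\in\ZZ}\varpi(\cdot-k)=1$ be a smooth partition of unity, with $\varpi\geq0$ supported in $(-1,1)$. Inserting $\prod_o\varpi(\log\Nm\fa_o-k_o)$ splits the sum into $L^{O(1)}$ blocks. They satisfy
\begin{equation}\label{ksum}
\sum_{o\text{ over }j}k_o=r_j+O(1)\qquad(j\in J).
\end{equation}
Call $o$ \emph{large} if $k_o>(\log L)^3$. Let $\Omega_k$ be the union of the large orbits which are not linked to themselves. When we fix some of the variables, summing over them afterwards costs a factor $L^{O(1)}$, even with the weight $C^{\omega(\ff)}$.

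\emph{Step 1: negligible terms.} By Lemma \ref{bilinear}, the following are negligible:
\begin{itemize}
\item[(a)] blocks in which two distinct linked orbits both have $k_o>L_1$.
\end{itemize}
In any other block $\Omega_k$ is unlinked. If it is non-empty, fix the variables outside it and apply Lemma \ref{linear}. We have $\log\Nm\fq\ll L_1$. Use Mellin inversion and \eqref{euler} on the lines $\Re\tau_o=1+1/L$. If some $\theta_o\neq1$, move $\tau_o$ to the line $\Re\tau_o=3/4$. This gains $e^{-k_o/4}$ and loses $(L\,\Nm\fq\,(1+\|\theta\|))^{O(1)}$. So the terms with $\theta\ne1$ are negligible in total. By Lemma \ref{linear}(2) and (1), the following are then negligible too:
\begin{itemize}
\item[(b)] blocks in which two orbits of $\Omega_k$ lie over the same $j$;
\item[(c)] the sum of those terms of a block, not of kind (a), in which $\fa_o\ne1$ for some $o$ linked to $\Omega_k$.
\end{itemize}

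\emph{Step 2: self-linked orbits.} Let $o$ be large and linked to itself. Consider the terms in which $\fa_o$ has at least two prime factors of norm above $e^{L_1}$. Write $\fa_o=\fp\fp'\fr$, where $\fp,\fp'$ are such factors. Give this expression the weight $1/((i+1)(i+2))$, where $i$ is the number of such factors of $\fr$. Lemma \ref{bilinear}, applied to $\fp$ and $\fp'$, shows that these terms are negligible. We discard them for each such $o$ in turn.

The remaining $\fa_o$ have the form $\fr$ or $\fp\fr$, where all primes of $\fr$ have norm at most $e^{L_1}$. Over such $\fr$ one has $\sum1/\Nm\fr\ll L_1$ and $\sum(\log\Nm\fr)/\Nm\fr\ll L_1^2$. If $\log\Nm\fr\le k_o/2$, the sum over $\fp$ is $O(1/k_o)$. Otherwise we insert the factor $2(\log\Nm\fr)/k_o\geq1$. In total $\sum1/\Nm\fa_o\ll L_1^2/k_o$. Every other variable contributes $O(1)$. Up to a negligible error, the block is therefore
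\begin{equation}\label{blockbound}
\ll\prod_{o\text{ large and self-linked}}L_1^2/k_o.
\end{equation}
Outside (a) and (b), the $k_o$ with $o\subset\Omega_k$ are determined up to $O(1)$ by the others, through \eqref{ksum}. Summing \eqref{blockbound} over the others gives $(\log L)^{O(1)}$. This proves (1).

\emph{Step 3: the main terms.} Let $\Omega_0$ be an unlinked set. Let $s_1,s_2$ be states not linked to any member of $\Omega_0$, and suppose that $t_1,t_2\in\Omega_0$ have the same classes as $s_1,s_2$. On $[\gamma_{s_1}(\mu_n),\gamma_{s_2}(\mu_n)]$ we have
\begin{equation}\label{chain}
\psi_{s_1}=\psi_{t_2}=\psi_{t_1}=\psi_{s_2},
\end{equation}
so $s_1$ and $s_2$ are not linked. Call a $\Gamma$-stable unlinked set of minimal states \emph{complete} if it lies over every $j$ and is maximal. By \eqref{chain}, a $\Gamma$-stable unlinked set lying over every $j$ is contained in exactly one complete set. The latter consists of all the minimal states not linked to it.

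Assume now that all $r_j\ge L^{1/2}$. Consider a block outside (a) and (b) with a large self-linked orbit over $j$. By \eqref{chain}, no orbit of $\Omega_k$ lies over $j$. So some self-linked $o$ over $j$ has $k_o\gg L^{1/2}$, and we may use \eqref{ksum} to determine this $k_o$. By \eqref{blockbound}, these blocks contribute $O(L^{-1/3})$ in total.

Call a term \emph{good} if the states of $\fa$ lie in a complete set, which is then unique. No term is good in a block of kind (a), or in a block with a large self-linked orbit. In the other blocks $\Omega_k$ lies over every $j$, and the terms which are not good are exactly those in (c). So, up to $O(L^{-1/3})$, only the good terms remain.

For each complete $\Omega$, apply Lemma \ref{linear} with $\ff=\fm$. In \eqref{euler}, set $\tau_o=\tau_j$ for all $o$ over $j$. By Lemma \ref{linear}(2), there is at most a simple pole at each $\tau_j=1$. Let $c_\theta$ be the iterated residue, so that $c_\theta\ll(H(m)(1+\|\theta\|))^\varepsilon$. Move each $\tau_j$ to the line $\Re\tau_j=3/4$. Every term except the iterated residue gains a factor $e^{-r_j/4}$ and is negligible. This proves (2), with
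\[
\Psi_{m,f}=c_1\sum_\chi\sum_\fm\sum_{\Omega\text{ complete}}\sum_\theta c_\theta\Phi_\theta.
\]

\emph{Step 4: positivity.} Under the hypothesis of (3), each $A_s$ is generated by commutators with minimal types. So a complete set contains exactly one state of each minimal class. Hence $E$ is the same for all pairs $(\chi,\Omega)$. The residue $c_\theta$ vanishes for $\theta\ne1$, and for $\theta=1$ it is a positive number independent of the pair.

Stability under $\Gamma$ and being unlinked are linear conditions on $\chi$ and the $\mu$-components of the $\psi_s$. So the pairs $(\chi,\Omega)$ form a finite group, and $\Theta$ is additive on it. Thus $\sum_{(\chi,\Omega)}\ee(\Theta(M))\ge0$ for every $M$. It follows that the sum $\Phi^+$ of the functions \eqref{Phi} over all pairs is non-negative.

Write the trivial id\`ele class as $[\fa]\zeta^{-n}\upsilon^{-1}$. Then $\fa=(z)$ with $z=\zeta^{-n}$ above $S$. Apply Proposition \ref{recip} to the trivial marked point. We get $M'$ with $f^\zeta(M'_S)=f(1,1)>0$, and with $\Theta(M')=0$ for every pair. So $\Phi^+(1)>0$. Up to a positive factor, $\Psi_{m,f}$ is the average of $\Phi^+$ over the cosets of the norm-one subgroup. It is therefore non-negative, and positive at $0$.
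\end{proof}

\subsection{Final calculations}
\begin{thm}\label{final}
For every admissible height on $\UU=[T/G]$ there is $C>0$ such that
\[
\#\{P\in\UU(F)\text{ generic}\mid H(P)\le B\}\sim CB(\log B)^{b-1}.
\]
\end{thm}
\begin{proof}
We first find $C\ge0$ such that, for every $\varphi\in C_c(\RR)$,
\begin{equation}\label{smooth}
L^{1-b}\sum_{P\text{ generic}}\frac{\varphi(\log H(P)-L)}{H(P)}\longrightarrow C\int\varphi.
\end{equation}
Pull back a smooth lattice partition of unity by $\log_S$. This gives a bounded family of test functions $f_k\ge0$ with $\sum_kf_k=1$. On the support of $f_k$, the function $\log H_S$ varies by $O(1)$, and $H_S\gg e^{\delta\|k\|}$ for some $\delta>0$. Split the sum according to $k$ and the defect $m$.

\emph{Domination.} By the trivial bound in \eqref{expand}, the part of the sum indexed by $(m,k)$ is $O(L^{O(1)}H(m)^{\varepsilon-1}e^{-\delta\|k\|})$. On non-minimal non-zero types, $h$ is bounded away from $1$ and grows linearly. So $\sum_mH(m)^{2\varepsilon-1}$ converges for small $\varepsilon$. For $C_0$ large we may therefore assume that $H(m)\le L^{C_0}$ and $\|k\|\le C_0\log L$.

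By admissibility, the linear map
\[
\Lambda:\RR^J\to\RR\times N',\qquad\ell\mapsto(|\ell|,w(\ell)),
\]
is onto. Its fibres have dimension $b-1$, and the fibre over $(1,0)$ contains a vector with positive coordinates. For given $(m,k)$, formula \eqref{product} shows that $\ell(P)$ lies within $O(1)$ of the fibre over a point $(L,0)+O(\log L)$. This leaves $O(L^{b-1})$ unit boxes.

Only $O(L^{b-3/2})$ of these boxes have some $r_j<L^{1/2}$. Indeed, this is clear for a coordinate which is not constant on the fibres, and a constant coordinate has size $\gg L$. By Proposition \ref{box}(1), these boxes contribute $o(L^{b-1})$, even after summing over $m$ and $k$. By Proposition \ref{box}(2), the other boxes contribute $O(L^{b-1}H(m)^{\varepsilon-1}e^{-\delta\|k\|})$. So we may take the limit separately for each $(m,k)$.

\emph{The limit.} The volume of $\RR_{\ge0}^J\cap\Lambda^{-1}((L,0)+O(1))$ is asymptotic to $\alpha L^{b-1}$, with $\alpha>0$. Fix $m$, a test function $f$ and $\varphi_1\in C_c^\infty(\RR)$. Apply Proposition \ref{box} to $g(\ell)=\varphi_1(|\ell|-L)\prod_j\varpi(\ell_j-r_j)$ and sum over $r$. We obtain
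\[
L^{1-b}\sum_{P\text{ generic, of defect }m}f(P)\,\varphi_1(|\ell(P)|-L)\,e^{-|\ell(P)|}\longrightarrow\alpha\int\Psi_{m,f}\int\varphi_1.
\]
So the positive measures on $\UU(F_S)\times\RR$ defined by the left side converge vaguely to the product of a Radon measure $\mu_m$ and Lebesgue measure. This gives \eqref{smooth}, with
\[
C=\sum_m\frac1{H(m)}\int_{\UU(F_S)}\frac{d\mu_m}{H_S}<\infty.
\]
Now approximate $e^\tau\mathbf 1_{[-Y,0]}(\tau)$ from above and below by functions $\varphi$. By \eqref{smooth} on unit intervals, the points with $H(P)\le e^{-Y}B$ number $O(e^{-Y}B(\log B)^{b-1})$. Letting $Y\to\infty$ gives the asymptotic formula, so far with $C\ge0$. The argument also shows that the points with some $\ell_j(P)=0$ number $o(B(\log B)^{b-1})$.

\emph{Positivity.} If the minimal types generate $G$, then $C>0$ by Proposition \ref{box}(3). This applies in particular to the auxiliary height with $h(u)=\max(1,\phi(\bar u))$ for $u\ne0$ and $\log H_S=\sum\phi\circ\log_v$, where $\phi$ is a small $\Gamma$-invariant norm. Indeed, its minimal types generate $G$ and are stable under inversion. Hence a generic point $(y_0,t_0)$ exists.

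For the given height, let $G'\subset G$ be the normal subgroup generated by the minimal types. Give it the twisted action $\sigma\star g=y_0(\sigma)\sigma(g)y_0(\sigma)^{-1}$. The map
\[
[T/G']\to\UU,\qquad(y,t)\mapsto(yy_0,tt_0),
\]
is finite \'etale, so it has bounded fibres on rational points. Enlarge $K$ to a field $K'$ splitting $y_0$, and add to $S$ the primes where $(y_0,t_0)$ has non-zero type. The pullback of $H$ is then admissible, with the same minimal types. Since $y_0(\Gamma_K)Z=G$, their orbits under $G'$ and the twisted action are the original orbits. So $b$ is unchanged.

By the case already treated, $[T/G']$ has $\gg B(\log B)^{b-1}$ points of height at most $B$ with all $\ell_j>0$. For these points $y(\Gamma_{K'})=G'$. Since $yy_0\equiv y_0$ modulo $G'$, their images in $\UU(F)$ are generic. Thus $C>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal Z$ consist of the points outside $\UU$ and the non-generic points of $\UU$. It is thin by Lemma \ref{thin}, and its definition involves neither $S$ nor the height. If $\UU_{\oF}$ is a stacky torus, then $G$ is abelian and all points of $\UU(F)$ are generic. By Proposition \ref{admissible}, Theorem \ref{final} applies to $H^{a(\LL,c)}$ and gives the formula.
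\end{proof}

\end{document}
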